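\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathsf D}
\newcommand{\Pc}{\mathrm P_{\rm c}^{(n)}}
\newcommand{\tO}{\tilde O}
\newcommand{\tp}{\tilde p}
\newcommand{\done}{\hfill\IEEEQED}

\begin{document}
\title{The Polynomial Factor in the Correct Decoding Probability of Wyner--Ziv Codes below the Rate Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Wyner--Ziv code operates below the rate distortion function, its probability of meeting the distortion level decays exponentially. Oohama proved this, and Watanabe found the exact exponent $G$. We determine the polynomial factor in front of the exponential. For every finite source the optimal probability lies between $cn^{-1}e^{-nG}$ and $e^{-nG}$. For every strictly positive source it equals $n^{-\kappa}e^{-nG}$ up to a power of $\log n$, with an explicit $\kappa$. The optimal test channel need not be unique or nondegenerate. The converse rests on a structure theorem: any code within a polynomial factor of the optimum has an auxiliary codeword which, given correct decoding, both terminals can recover with a polylogarithmic expected number of symbol errors.
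\end{abstract}

\section{Wyner--Ziv Coding below the Rate Distortion Function}

Let ${\cal X},{\cal Y},{\cal Z}$ be finite, and let the pairs $(X_t,Y_t)$ be independent with common law $p=p_{XY}$. Logarithms are natural. A code of length $n$ and rate $R$ consists of maps
\[
\varphi:{\cal X}^n\to\{1,\dots,M\},\qquad
\psi:\{1,\dots,M\}\times{\cal Y}^n\to{\cal Z}^n,\qquad M=\lfloor e^{nR}\rfloor .
\]
The message is $S=\varphi(X^n)$ and the reproduction is $Z^n=\psi(S,Y^n)$. A distortion measure $d:{\cal X}\times{\cal Z}\to[0,\infty)$ is extended additively to sequences. After deleting duplicates, distinct letters $z$ have distinct columns $d(\cdot,z)$. We study
\[
\Pc=\max_{\varphi,\psi}\Pr\{d(X^n,Z^n)\le n\Delta\}.
\]
The rate distortion function $R_{\rm WZ}(\Delta)$ of \cite{wz} is the minimum of $I(U;X)-I(U;Y)$ subject to $U\leftrightarrow X\leftrightarrow Y$, $X\leftrightarrow(U,Y)\leftrightarrow Z$ and $\E d(X,Z)\le\Delta$. Throughout,
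\begin{equation}
\Delta>\E\min_z d(X,z),\qquad 0<R<R_{\rm WZ}(\Delta).\label{range}
\end{equation}
Exponential decay in this range is due to Oohama, who states it for the event $d<n\Delta$.

\begin{Th}[Oohama \cite{oo}]
There is an explicit $F(R,\Delta)>0$ such that every code has correct decoding probability at most $5e^{-nF(R,\Delta)}$.
\end{Th}

For a law $q$ of $(U,X,Y,Z)$, with $U$ on any finite set, put
\begin{gather}
L(q)=D(q_{XY}\|p)+I(U;Y|X)+I(X;Z|U,Y),\qquad r(q)=I(U;X)-I(U;Y),\nonumber\\
G=G(R,\Delta)=\min_{q:\ \E_qd\le\Delta}\big\{L(q)+|r(q)-R|^+\big\}.\label{G}
\end{gather}
This number is positive under (\ref{range}), and it is the exact exponent.

\begin{Th}[Watanabe \cite{wa}]\label{th:wa}
$\Pc\le e^{-nG}$ for all $n$, and $-\log\Pc=nG+o(n)$.
\end{Th}

Our aim is to identify the term $o(n)$. We show that it is always $O(\log n)$, and we find the coefficient of $\log n$ whenever $p$ is strictly positive.

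\section{Main Result}

The coefficient depends on the minimizers in (\ref{G}), so we describe them first.

\begin{pr}\label{pr:1}
There are $\rho\in(0,1]$ and $\lambda>0$ for which the following hold, with $\alpha=1-\rho$ and $\Omega=G+\rho R+\lambda\Delta$.
\begin{itemize}
\item[a)] $\Phi(q):=L(q)+\rho r(q)+\lambda\E_qd\ge\Omega$ for every $q$.
\item[b)] Every minimizer $q$ in (\ref{G}) has $\Phi(q)=\Omega$, $\E_qd=\Delta$ and $r(q)\ge R$. If $\rho<1$, then $r(q)=R$.
\item[c)] Put $i_X(u,x)=\log\frac{q(x|u)}{q(x)}$ and $i_Y(u,y)=\log\frac{q(y|u)}{q(y)}$. On the support of a minimizer,
\begin{equation}
q(x,y,z|u)=p(x,y)\,q(z|u,y)\exp\{\Omega-\lambda d(x,z)+\alpha i_X(u,x)+\rho i_Y(u,y)\}.\label{tilt}
\end{equation}
\end{itemize}
\end{pr}

Appendix A contains the proof. We fix such a pair $(\rho,\lambda)$. By a), $-\rho$ is the slope of a supporting line of $G(\cdot,\Delta)$ at $R$.

Now let $p>0$ and $\rho<1$, and let $\tp_X,\tp_Y$ be the marginals of a minimizer. For a law $m$ of $(X,Y,Z)$ define
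\[
K(x,y,z)=\frac{p(x,y)e^{\Omega-\lambda d(x,z)}}{\tp_X(x)^\alpha\,\tp_Y(y)^\rho},\qquad
\delta(m)=-H(X|Y,Z)+\alpha[H(X)-H(Y)]-\E_m\log K .
\]

\begin{pr}\label{pr:2}
Let $p>0$ and $\rho<1$.
\begin{itemize}
\item[a)] The laws $\tp_X,\tp_Y$ are positive and common to all minimizers, and $\delta\ge0$.
\item[b)] There is a set ${\cal U}$ of maps $u:{\cal Y}\to{\cal Z}$, called \emph{labels}, each with one positive law $\mu_u$ on ${\cal X}\times{\cal Y}$, such that the zeros of $\delta$ are the laws $\mu_u(x,y)1\{z=u(y)\}$. Distinct labels have distinct $X$-marginals, and
\begin{equation}
K(x,y,u(y))=\mu_u(y|x)^\alpha\,\mu_u(x|y)^\rho .\label{schur}
\end{equation}
Equivalently, each of these laws satisfies (\ref{tilt}) with $i_X=\log[\mu_u(x)/\tp_X(x)]$ and $i_Y=\log[\mu_u(y)/\tp_Y(y)]$.
\item[c)] There is $c>0$ with $\delta(m)\ge c\min_{u\in{\cal U}}m\{Z\ne u(Y)\}$ for all $m$.
\item[d)] Up to duplicated values of $U$, the minimizers are the laws $q_w=w(u)\mu_u(x,y)1\{z=u(y)\}$ with $w\in{\cal W}$. Here ${\cal W}$ is the polytope of laws $w$ on ${\cal U}$ for which $q_w$ has marginals $\tp_X,\tp_Y$ and satisfies $\E d=\Delta$ and $\E[i_X-i_Y]=R$.
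\end{itemize}
\end{pr}

Call a label \emph{adaptive} if it is a nonconstant map, \emph{visible} if its $Y$-marginal differs from $\tp_Y$, and \emph{plain} if it is neither. Adaptive labels use the side information for reconstruction, and visible labels use it for binning. Call $w\in{\cal W}$ \emph{symmetric} if its support has no adaptive label and there is a real $\gamma$ such that $d(x,u)+\gamma i_X(u,x)$ is free of $x$ for every $u$ in the support. With $j(x)=\Omega+\log[p_X(x)/\tp_X(x)]$, identity (\ref{tilt}) reads
\begin{equation}
j(x)=\lambda d(x,u(y))+\rho[i_X(u,x)-i_Y(u,y)]+\log\frac{\mu_u(y|x)}{p(y|x)} .\label{j}
\end{equation}

\begin{pr}\label{pr:3}
Let $p>0$, $\rho<1$ and $w\in{\cal W}$.
\begin{itemize}
\item[a)] The support of $w$ has at least two labels. If $u$ is adaptive, then $d(x,u(y))$ is not of the form $a(x)+b(y)$.
\item[b)] The last term of (\ref{j}) vanishes identically if and only if $u$ is plain. If all labels of $w$ are plain, then $j$ is nonconstant.
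\item[c)] If $w$ is symmetric, then $\gamma\neq0$ and $w$ has a visible label.
\item[d)] The covariance matrix of $(d,\,i_X-i_Y)$ under $q_w$ is nonsingular.
\end{itemize}
\end{pr}

Properties \ref{pr:2} and \ref{pr:3} are proved in Appendix B. Define
\[
\kappa(w)=\begin{cases}
1&\text{if $w$ has an adaptive label and a visible label (possibly the same one),}\\
1/2&\text{if $w$ is symmetric,}\\
(1+3\rho)/4&\text{if all labels of $w$ are plain, and some $u\in{\cal U}$ is adaptive or visible but not both,}\\
(1+\rho)/2&\text{otherwise.}
\end{cases}
\]
Set $\kappa=\min_{w\in{\cal W}}\kappa(w)$ if $\rho<1$, and $\kappa=1/2$ if $\rho=1$.

\begin{Th}\label{th:main}
Assume (\ref{range}). There are $c,C>0$ such that the following hold for all large $n$.
\begin{itemize}
\item[a)] For every source, $\ c\,n^{-1}e^{-nG}\le\Pc\le e^{-nG}$.
\item[b)] If $p(x,y)>0$ for all $(x,y)$, then
\[
c\,n^{-\kappa}e^{-nG}\ \le\ \Pc\ \le\ C(\log n)^C\,n^{-\kappa}e^{-nG}.
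\]
In particular, $-\log\Pc=nG+\kappa\log n+O(\log\log n)$.
\end{itemize}
\end{Th}

The upper bound in a) is Theorem \ref{th:wa}. The power $n^{-1}$ in a) cannot be improved, as the standard binary example shows.

\begin{co}\label{co:bin}
Let $X$ be a fair bit, let $Y$ be its output through a binary symmetric channel with crossover probability $p_0\in(0,\frac12)$, and let $d$ be the Hamming distortion. Then $\kappa\in\{\frac12,1\}$. If $\Delta$ is interior to the straight segment of the Wyner--Ziv curve, that is, if $R_{\rm WZ}(\Delta)<h_2(p_0*\Delta)-h_2(\Delta)$, then $\kappa=1$ for all $R$ close enough to $R_{\rm WZ}(\Delta)$.
\end{co}

Two questions remain open here: whether the factor $(\log n)^C$ can be removed, which we prove only for $\rho=1$, and what the exact power is when $p$ has zeros.

For constant composition channel codes, a polynomial refinement of the strong converse was obtained by Cheng and Nakibo\u{g}lu \cite{cn}. At a fixed error probability, Zhou \cite{zh} determined the second-order Wyner--Ziv rate under an overlap condition on $p_{Y|X}$, extending the code of Li and Li \cite{ll}. Zhou also indexes the auxiliary variable by reconstruction maps and identifies optimal test channels through an optimality gap. Tan \cite{ta} uses a two-dimensional anticoncentration bound to find the third-order term of lossy coding without side information. These fixed-error results do not cover a fixed rate below $R_{\rm WZ}(\Delta)$.

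Our converse starts from known devices: conditioning on correct decoding \cite{ge,tw}, and the single-letterization of \cite{oo,wa} with $U_t=(S,X^{t-1},Y_{t+1}^n)$. Since $U_t$ depends on both sequences, this does not by itself give sums of independent terms. The new step, Propositions \ref{pro:1} and \ref{pro:2}, replaces $(U_t)$ by one label sequence that each terminal nearly knows. The direct part uses a Poisson codebook, an idea taken from Li and Anantharam \cite{la} and also used in \cite{wa}.

\section{Proof of the Main Result}

Constants $c,C>0$ depend only on $(p,d,R,\Delta)$ and may change from line to line. We write $\tO(a)$ for a quantity bounded by $C(\log n)^Ca$, and $\xi\approx\xi'$ when $\E|\xi-\xi'|=\tO(1)$. Whole sequences are $\X,\Y,\Z$, and $X_A=(X_t)_{t\in A}$. The functions $i_X,i_Y,\log K$ are extended additively, and $\mu_v=\prod_t\mu_{v_t}$ for $v\in{\cal U}^n$. We often use
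\begin{equation}
\E_Pf\le D(P\|Q)+\log\E_Qe^f.\label{dv}
\end{equation}
Until the end of Proposition \ref{pro:3}, we assume $p>0$ and $\rho<1$. The following standard facts are proved in Appendix C.

\begin{lm}\label{lm:tools}
\begin{itemize}
\item[a)] $\E_P|\log(P/Q)|\le D(P\|Q)+1$.
\item[b)] If $P,Q$ are laws on ${\cal Y}$, $Q\ge c$, and $u,u'$ are labels, then $1\{u\ne u'\}\le C[D(P\|Q)+P\{u(Y)\ne u'(Y)\}]$.
\item[c)] For every $v$ and every law $P$ of $(\X,\Y)$, $D(P\|\mu_v)$ is at most $C$ times the sum of the conditional divergences of $P_{\X|\Y}$ and $P_{\Y|\X}$ from the corresponding conditionals of $\mu_v$.
\item[d)] Fix linearly independent $a_1,\dots,a_l\in\mathbb R^l$. Consider a sum of independent random vectors in which, for each $i$, at least $k$ terms give mass at least $c$ to each of two points differing by $a_i$. The sum lies in any given unit cube with probability at most $C(1+k)^{-l/2}$.
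\item[e)] If $\xi$ lies in each unit cube of $\mathbb R^l$ with $Q$-probability at most $\theta$, then $D(P\|Q)\ge\log(1/\theta)-C\log(2+\E_P|\xi-a|)$ for every $a$.
\end{itemize}
\end{lm}

Fix a code and a nonempty set ${\cal C}$ of pairs on which it meets the distortion level. In the converse, $(\X,\Y)$ has the law $P=p^n(\,\cdot\,|{\cal C})$. Put $\Gamma=-\log p^n({\cal C})-nG$.

Let $T$ be any random variable that includes $S$. For disjoint $A,B\subseteq[n]$, with $N=(T,X_A,Y_{(A\cup B)^c})$, define
\[
\Lambda_T(B|A)=-H(X_B|T,X_A,\Y)+\alpha[H(X_B|N)-H(Y_B|N)]-\E\log K(X_B,Y_B,Z_B).
\]
The bracket equals $H(X_B|N,Y_B)-H(Y_B|N,X_B)$. Hence
\begin{equation}
\Lambda_T:=\Lambda_T([n]|\emptyset)=-\rho H(\X|T,\Y)-\alpha H(\Y|T,\X)-\E\log K(\X,\Y,\Z).\label{Lam}
\end{equation}

\begin{lm}\label{lm:id}
For disjoint $A,B,B'$ we have $\Lambda_T(B\cup B'|A)=\Lambda_T(B|A)+\Lambda_T(B'|A\cup B)$. For $B=\{t\}$ we have $\Lambda_T(B|A)\ge\E\,\delta(P_{X_tY_tZ_t|N})\ge0$. Moreover,
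\begin{equation}
\Gamma=\Lambda_S+\alpha D(P_\X\|\tp_X^n)+\rho D(P_{S\Y}\|M^{-1}\tp_Y^n)+\lambda\E[n\Delta-d(\X,\Z)]+\rho(nR-\log M),\label{id}
\end{equation}
and all five terms are nonnegative.
\end{lm}

{\it Proof:} Additivity is the chain rule, because the bracket is $H(N,X_B)-H(N,Y_B)$ and telescopes. The inequality holds because $(N,Y_t,Z_t)$ is a function of $(T,X_A,\Y)$. For (\ref{id}), start from $-\log p^n({\cal C})=-H(\X,\Y)-\E\log p^n$. Express $p$ through $K$ and substitute
\[
H(\X,\Y)=\alpha[H(\X)+H(\Y|\X)]+\rho[H(S,\Y)+H(\X|S,\Y)].
\]
\done

Let $V$ be a random label sequence and let $N$ determine $V_A$. We write $\D(X_A,Y_A|N)$ for the mean divergence of $P_{X_AY_A|N}$ from $\mu_{V_A}$. We define $\D(X_A|N)$ in the same way, with reference $\mu_{V_A}(\cdot|Y_A)$ if $Y_A$ is part of $N$, and with the $X$-marginal of $\mu_{V_A}$ otherwise. The quantity $\D(Y_A|N)$ is defined symmetrically. These quantities obey the chain rule. They do not decrease when $N$ is enlarged and the reference is kept.

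\begin{pro}\label{pro:1}
If $\Gamma\le\log n$, there is a function $V\in{\cal U}^n$ of $(\X,\Y)$ with $H(V|S,\Y)=\tO(1)$ and
\begin{equation}
\D(\X,\Y|S,V)+\sum_t\Pr\{Z_t\ne V_t(Y_t)\}=\tO(1).\label{V1}
\end{equation}
\end{pro}

{\it Proof:} By (\ref{id}), $\Lambda_S\le\log n$. For $t\notin A$, let $u=u(t,A)$ be a minimizing label in Property \ref{pr:2} c) for the law of $(X_t,Y_t,Z_t)$ given $(S,X_A,Y_{A^c\setminus t})$. Define
\[
\epsilon(t,A)=\Pr\{Z_t\ne u(Y_t)\}+\E\log\frac{P(X_t|S,X_A,\Y)}{\mu_u(X_t|Y_t)}+\E\log\frac{P(Y_t|\X,Y_{A^c\setminus t})}{\mu_u(Y_t|X_t)}.
\]
The three terms are nonnegative. For any ordering of $[n]$, with $A_t$ the predecessors of $t$,
\begin{equation}
\sum_t\epsilon(t,A_t)\le C\Lambda_S.\label{order}
\end{equation}
Indeed, the first terms sum to at most $C\Lambda_S$ by Lemma \ref{lm:id}. Replacing each $Z_t$ by $u(Y_t)$ in $K$ therefore changes (\ref{Lam}) by at most $C\Lambda_S$. By (\ref{schur}) and the chain rule, the result is $\rho$ times the sum of the second terms plus $\alpha$ times the sum of the third terms.

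If $A\subseteq A'$ and $t\notin A'$, both $u(t,A)$ and $u(t,A')$ are functions of $(\X,Y_{A^c\setminus t})$. Lemma \ref{lm:tools} b), applied given this variable, yields
\begin{equation}
\Pr\{u(t,A)\ne u(t,A')\}\le C[\epsilon(t,A)+\epsilon(t,A')].\label{nest}
\end{equation}

Next, for disjoint $A_1,A_2$,
\begin{equation}
I(X_{A_1};X_{A_2}|S,\Y)+I(Y_{A_1};Y_{A_2}|\X)\le C\Lambda_S.\label{mi}
\end{equation}
To see this, let $B_t=\{s\in A_2:s<t\}$. The first information is
\[
\sum_{t\in A_2}\big[H(X_t|S,\Y,X_{B_t})-H(X_t|S,\Y,X_{A_1\cup B_t})\big].
\]
Each entropy is within the corresponding $\epsilon$ of $-\E\log\mu_u(X_t|Y_t)$, and the two labels are compared by (\ref{nest}). So the summand is at most $C[\epsilon(t,B_t)+\epsilon(t,A_1\cup B_t)]$. Apply (\ref{order}) to an ordering that starts with $A_2$ and to one that starts with $A_1,A_2$. The second information is treated in the same way with the reversed orderings.

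Put $\epsilon(A)=\sum_{t\in[n]}\epsilon(t,A\setminus t)$ and $V^A=(u(t,A\setminus t))_{t\in[n]}$. Let $\bar\epsilon(\tau)$ be the mean of $\epsilon(A)$ when $A$ contains each index independently with probability $\tau$. Ordering the indices by independent uniform times, (\ref{order}) gives $\int_0^1\bar\epsilon(\tau)\,d\tau\le C\Lambda_S$. Choose $\tau\in[\frac14,\frac13]$ with $\bar\epsilon(\tau)+\bar\epsilon(1-\tau)\le C\Lambda_S$. By random choice there are then disjoint $A_1,A_2,A_3$ with $\epsilon(A_i),\epsilon(A_i^c)\le C\Lambda_S$ for each $i$.

The inclusions $A_i\subseteq A_l^c$ for $i\neq l$ connect these six sets. By (\ref{nest}), all six label sequences are within expected Hamming distance $C\Lambda_S$ of $V:=V^{A_1}$. Since $V^{A_i}$ is a function of $(S,\Y,X_{A_i})$, Fano's inequality and (\ref{mi}) give
\[
H(V|S,\Y)\le I(X_{A_1};X_{A_2}|S,\Y)+\sum_{i=1}^2H(V|S,\Y,X_{A_i})=\tO(1).
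\]
Since $V^{A_i^c}$ is a function of $(\X,Y_{A_i})$, we likewise get $H(V|\X)=\tO(1)$. The sum in (\ref{V1}) is at most $\epsilon(A_1)$. Finally, (\ref{schur}) and (\ref{Lam}) give
\[
\rho\D(\X|\Y,S,V)+\alpha\D(\Y|\X,V)\le C\Lambda_S+\rho H(V|S,\Y)+\alpha H(V|\X),
\]
and Lemma \ref{lm:tools} c) completes the proof. \done

Small conditional entropy would still allow a terminal to hesitate between a few distant label sequences. The next proposition excludes this. Its second half adapts the tensorization of the more capable order \cite{km}.

\begin{pro}\label{pro:2}
For $V$ in Proposition \ref{pro:1} there are estimates $\hat V_t(S,\Y)$ and $\check V_t(\X)$ with
\begin{equation}
\sum_t\big[\Pr\{V_t\ne\hat V_t\}+\Pr\{V_t\ne\check V_t\}\big]=\tO(1).\label{V2}
\end{equation}
\end{pro}

{\it Proof:} \emph{The decoder.} Let $V'$ be a conditionally independent copy of $V$ given $(S,\Y)$. Define
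\[
Q(s,v,y)=P(s,v)\mu_v(y),\qquad Q(s,v,y,v')=Q(s,v,y)\,Q(v'|s,y).
\]
By the chain rule, the law of $(S,V,\Y,V')$ is within divergence $2\D(\Y|S,V)$ of $Q$.

We have $Q(y|s,v,v')\propto\mu_v(y)\mu_{v'}(y)/Q(y|s)$. Changing one letter of $y$ changes each factor by a bounded ratio. So under $Q$, each $Y_t$ takes every value with probability at least $c$, given $(S,V,V')$ and the other letters of $\Y$.

Let $N_1$ count the $t$ with $V_t\ne V'_t$, and let $N_2$ count the $t$ with $V_t(Y_t)\ne V'_t(Y_t)$. It follows that $\E_Qe^{cN_1-N_2}\le1$ for some $c>0$. By (\ref{dv}), $c\,\E N_1\le\E N_2+2\D(\Y|S,V)$. The two copies share $\Z=\psi(S,\Y)$, so (\ref{V1}) gives $\E N_2=\tO(1)$. Thus $\E N_1=\tO(1)$. The most probable value of $V_t$ given $(S,\Y)$ errs no more often than $V'_t$ does.

\emph{The encoder.} Let $\bar X_t$ be $X_t$ erased independently with a small constant probability $\eta$, and let $N_t=(S,\bar X^{t-1},Y_{t+1}^n)$. Put
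\[
b_t=\D(X_t,Y_t|V,N_t)+\Pr\{Z_t\ne V_t(Y_t)\}+H(Z_t|V_t,Y_t).
\]
By Lemma \ref{lm:tools} c) for one letter, the first term is at most $C[\D(X_t|S,V,X^{t-1},\Y)+\D(Y_t|V,\X,Y_{t+1}^n)]$. Hence $\sum_tb_t=\tO(1)$, by (\ref{V1}) and Fano's inequality.

Let $\delta_t$ and $\delta'_t$ be the means of $\delta$ at the law of $(X_t,Y_t,Z_t)$ given $N_t$ and given $(V,N_t)$, respectively. Write $I_t=I(V;X_t|N_t)$ and $I'_t=I(V;Y_t|N_t)$. The definition of $\delta$ gives
\[
\alpha(I_t-I'_t)=\delta_t-\delta'_t+I(V;X_t|N_t,Y_t,Z_t)\ge\delta_t-\delta'_t .
\]
By (\ref{schur}), $\delta(m)\le H(Z|Y)+D(m_{XY}\|\mu_u)+Cm\{Z\ne u(Y)\}$ for every label $u$. So $\delta'_t\le Cb_t$.

Let $u_t$ be a minimizing label in Property \ref{pr:2} c) given $N_t$, and put $e_t=\Pr\{V_t\ne u_t\}$. Lemma \ref{lm:tools} b), applied given $(V,N_t)$, yields $e_t\le C(b_t+\delta_t)$. Using the $X$-marginal of $\mu_{u_t}$ as reference yields $I_t\le b_t+Ce_t$. Therefore, for small $\eta$,
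\[
H(V|N_t,\bar X_t)-H(V|N_t,Y_t)=\eta I_t-(I_t-I'_t)\le(C\eta-c)e_t+Cb_t\le Cb_t .
\]
The left side telescopes, so $H(V|S,\bar X^n)\le H(V|S,\Y)+\tO(1)=\tO(1)$.

Now reveal the erased letters one at a time. For erased $t$, let $N'_t$ consist of $S$, $\bar X^n$ and the letters revealed before $t$. By the chain rule, the sum over erased $t$ of $I(V;X_t|N'_t)+\D(X_t|V,N'_t)$ has mean $\tO(1)$ over the erasure pattern. By Pinsker's inequality, the same holds for the sum of the mean squared distances between $P_{X_t|N'_t}$ and the $X$-marginal of $\mu_{V_t}$. These marginals are distinct, so choosing the nearest one makes $\tO(1)$ errors on the erased set. The most probable value $\check V_t$ given $\X$ does at least as well. Hence $\eta\sum_t\Pr\{V_t\ne\check V_t\}=\tO(1)$. \done

For $B\subseteq[n]$, let $i_X(B)$, $i_Y(B)$ and $d(B)$ be the sums over $t\in B$ of $i_X(V_t,X_t)$, $i_Y(V_t,Y_t)$ and $d(X_t,V_t(Y_t))$. Under a product law such sums would fluctuate. The next lemma shows that under $P$ they are nearly determined by the labels and the other coordinates.

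\begin{lm}\label{lm:thin}
Suppose that $\Gamma=O(\log n)$ and that (\ref{V1}) and (\ref{V2}) hold. Let $A,B\subseteq J\subseteq[n]$ and $T=(S,V_J)$. Then
\[
i_X(B)\approx\log\frac{\tp_X(X_{B^c})}{P(X_{B^c},T)},\qquad
i_Y(A)\approx\log\frac{\tp_Y(Y_{A^c})}{M\,P(Y_{A^c},T)},\qquad
d(B)\approx n\Delta-d(X_{B^c},Z_{B^c}).
\]
In particular, $i_X([n])-i_Y([n])\approx nR$ and $d([n])\approx n\Delta$.
\end{lm}

{\it Proof:} The difference of the two sides of the first relation is
\[
\log\frac{P(\X)}{\tp^n_X(\X)}+\log P(V_J|\X)-\log\frac{P(X_B|X_{B^c},T)}{\mu_{V_B}(X_B)} .
\]
The first and third terms are $\approx0$ by Lemma \ref{lm:tools} a), with (\ref{id}) and (\ref{V1}). The second is $\approx0$ by (\ref{V2}) and Fano's inequality. The second relation follows in the same way from $MP(S,\Y)/\tp_Y^n(\Y)$ and $P(V_J|S,\Y)$. The third follows from (\ref{id}) and (\ref{V1}), since $d(\X,\Z)\le n\Delta$. For the last claim take $A=B=[n]$. \done

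Adaptive labels carry one further cost, which is established in Appendix D.

\begin{lm}\label{lm:win}
Let $v$ be a fixed label sequence with $k$ adaptive entries. Let $(\X,\Y)$ have any law, and put $\xi=\lfloor\sum_td(X_t,v_t(Y_t))\rfloor$. Then
\[
H(\xi|\Y)+\D(\Y|\X)\ge\tfrac12\log(1+k)-\tfrac12\log(1+\D(\X))-C .
\]
\end{lm}

\begin{pro}\label{pro:3}
$\Gamma\ge\kappa\log n-C\log\log n$.
\end{pro}

{\it Proof:} Since $\kappa\le1$, we may assume $\Gamma\le\log n$. Take $V$ from Proposition \ref{pro:1}.

\emph{Step 1: fixing the composition.} If a law is within divergence $\tO(1)$ of a product law, then (\ref{dv}) and Hoeffding's lemma put each letter count within $\tO(\sqrt n)$, in $L^1$, of its mean under the product law. Apply this to $P_\X$, $P_\Y$ and $P_{\X\Y|SV}$. Together with Lemma \ref{lm:thin}, it shows that the type of $V$ satisfies the linear equations of ${\cal W}$ up to $\tO(n^{-1/2})$ in $L^1$. Its distance from ${\cal W}$ thus tends to zero in probability.

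Every point of the polytope ${\cal W}$ dominates a fixed positive multiple of some vertex. Hence there are a vertex $w$ and powers of two $k_1,k_2$ such that the following event has probability at least $c/\log^2n$:
\begin{itemize}
\item each label of $w$ occurs at least $cn$ times in $V$;
\item one plus the number of adaptive entries of $V$ lies in $[k_1,2k_1)$;
\item one plus the number of visible entries of $V$ lies in $[k_2,2k_2)$.
\end{itemize}
Replace ${\cal C}$ by its intersection with this event. This increases $\Gamma$ by $O(\log\log n)$. The event depends only on $V$, so (\ref{V1}) and (\ref{V2}) persist, and Lemmas \ref{lm:id} and \ref{lm:thin} apply to the new law.

\emph{Step 2: two blocks with known labels.} Put each index independently into $A$ with probability $\varepsilon$, into $B$ with probability $\varepsilon$, and otherwise into neither. Let $J=A\cup B$ and take $\varepsilon=(\log n)^{-C}$ with $C$ large. By (\ref{V1}), (\ref{V2}), Fano's inequality and the Chernoff bound, some outcome has two properties. First,
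\begin{equation}
\sum_{t\in J}\big[H(V_t|\X)+H(V_t|S,\Y)+\Pr\{Z_t\ne V_t(Y_t)\}\big]\le1.\label{clean}
\end{equation}
Second, except with probability $1/n$, every label occurring $k\ge\varepsilon^{-1}\log^2n$ times in $V$ occurs at least $\varepsilon k/2$ times in each of $V_A$ and $V_B$.

Let $T=(S,V_J)$. By (\ref{Lam}) and (\ref{clean}),
\[
\Lambda_T=\Lambda_S+\rho H(V_J|S,\Y)+\alpha H(V_J|\X)\le\Lambda_S+1.
\]
By Lemma \ref{lm:id}, $\Lambda_T\ge\Lambda_T(A|\emptyset)+\Lambda_T(B|B^c)$. In these two terms replace $Z_t$ by $V_t(Y_t)$, at bounded cost by (\ref{clean}), and use (\ref{schur}). Dropping $\rho\D(X_A|\Y,T)\ge0$ and writing $N=(X_{B^c},T)$, we obtain
\begin{equation}
\Lambda_S+C\ge\alpha\D(Y_A|X_A,Y_{A^c},T)+\rho\D(X_B|\Y,N)+\alpha\big[I(X_B;Y_{B^c}|Y_B,N)+\D(Y_B|X_B,N)\big].\label{three}
\end{equation}

\emph{Step 3: the three terms.} The lower bounds below hold up to $O(\log\log n)$. Each lemma is applied conditionally and then averaged with Jensen's inequality.

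In the first term, $i_Y(A)$ is $\approx$ a function of the conditioning, by Lemma \ref{lm:thin}. Under the reference it is a sum of independent terms, and those with visible labels are nonconstant. By Lemma \ref{lm:tools} d) and e), the divergence is at least $\frac12\log k_2$.

In the second term, $(i_X(B),d(B))$ is $\approx$ a function of the conditioning. By (\ref{V1}) and (\ref{dv}), except with probability $\tO(1/n)$, each pair $(u,y)$ with $w(u)>0$ occurs at least $c\varepsilon n$ times in $(V_B,Y_B)$. Consider the differences in $x$ of the vectors $(i_X(u,x),d(x,u(y)))$ over these pairs. Their first coordinates do not all vanish, because $w$ has two labels with distinct $X$-marginals. If they do not span $\mathbb R^2$, then $d+\gamma i_X$ is free of $x$ for some $\gamma$, and $w$ is symmetric by Property \ref{pr:3} a). By Lemma \ref{lm:tools} d) and e), the divergence is at least $\frac l2\log n$, where $l=1$ for symmetric $w$ and $l=2$ otherwise.

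In the third term, let $\xi=\lfloor d(B)\rfloor$. This integer is $\approx$ a function of $(\Y,N)$, so $H(\xi|\Y,N)=O(\log\log n)$. The mutual information is therefore at least $H(\xi|Y_B,N)$, up to that error. Since $\D(X_B|N)=\tO(1)$, Lemma \ref{lm:win} bounds the bracket below by $\frac12\log k_1$. Altogether,
\begin{equation}
\Lambda_S\ge\frac{\rho l}2\log n+\frac\alpha2\log(k_1k_2)-O(\log\log n).\label{sum}
\end{equation}

\emph{Step 4: the cases.} If $w$ has an adaptive label, then $k_1\ge cn$. If it has a visible label, then $k_2\ge cn$. With Property \ref{pr:3} c), (\ref{sum}) gives the coefficient $\kappa(w)$ unless all labels of $w$ are plain.

In that remaining case $l=2$ and $j$ is nonconstant. Let $k=\max(k_1,k_2)$. By (\ref{j}) and Lemma \ref{lm:thin}, $\sum_tj(X_t)$ is within $\tO(k)$ of a constant in $L^1$. Lemma \ref{lm:tools} d) and e), applied to $k^{-1}\sum_tj(X_t)$, give
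\[
D(P_\X\|\tp_X^n)\ge\big|\tfrac12\log n-\log k\big|^+-O(\log\log n).
\]
By (\ref{id}) and (\ref{sum}),
\[
\Gamma\ge\rho\log n+\alpha\Big[\tfrac12\log(k_1k_2)+\big|\tfrac12\log n-\log k\big|^+\Big]-O(\log\log n).
\]
The bracket is always at least $\frac14\log n$, which gives the coefficient $(1+3\rho)/4$. If no label has exactly one of the two attributes, then $k_1=k_2$ and the bracket is at least $\frac12\log n$, which gives $(1+\rho)/2$. In every case the coefficient is at least $\kappa(w)\ge\kappa$. \done

We turn to the direct part and allow any $p$ and $\rho$. Call a sequence \emph{$q$-typical} if each letter $a$ occurs $nq(a)\pm C\sqrt{nq(a)}$ times, for a sufficiently large $C$. The next lemma is proved in Appendix E.

\begin{lm}\label{lm:loc}
Let $q$ be a law on a fixed finite set, and let $\xi$ map this set to $\mathbb R^2$. Suppose that $l+1$ letters of mass at least $c$ have images forming an affine basis of the image of the support. There is $C_0$, depending only on $\xi$, with the following property. If $a/n$ is in the affine hull of that image and $a=n\E_q\xi+O(\sqrt n)$, then the $q$-typical sequences whose $\xi$-sum is within $C_0$ of $a$ have $q^n$-probability at least $cn^{-l/2}$.
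\end{lm}

\begin{lm}\label{lm:poi}
Let the laws $q(\cdot|u)$ satisfy (\ref{tilt}). Let $\nu$ be a finite measure on codewords $v=(v_1,\dots,v_n)$, which may carry an extra index. Let $a_X,a_Y>0$ and $h=\log(a_X/a_Y)$. Let ${\cal G}$ be a set of tuples of sequences $(v,x,y,z)$ with $q^n(x,y,z|v)>0$ and
\begin{equation}
n\Delta-C\le d(x,z)\le n\Delta,\qquad -C\le i_X(v,x)-i_Y(v,y)-nR-h\le C.\label{good}
\end{equation}
When $\rho=1$, the last inequality may be omitted. Write $v\sim x$ or $v\sim y$ if the pair extends to a tuple in ${\cal G}$. Suppose that, for all $x$ and $y$,
\begin{equation}
\sum_{v\sim x}\nu(v)e^{i_X(v,x)}\le Ca_X,\qquad\sum_{v\sim y}\nu(v)e^{i_Y(v,y)}\le Ca_Y.\label{load}
\end{equation}
Then $\Pc\ge c\,a\,a_X^{-\alpha}a_Y^{-\rho}e^{-nG}$, where $a=\sum_{\cal G}\nu(v)q^n(x,y,z|v)$.
\end{lm}

{\it Proof:} Draw a Poisson process of points $(s,v,b)$, with $1\le s\le M$ and $b\in\mathbb R$, of intensity $a_Y^{-1}\nu(v)e^b\,db$. A point \emph{claims} $x$ and \emph{claims} $y$ whenever some $(v,x,y,z)\in{\cal G}$ has $|i_Y(v,y)-b|\le1$.

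If exactly one point claims $x$, the encoder sends its $s$. If exactly one point with message $s$ claims $y$, the decoder draws $z$ from $q^n(\cdot|v,y)$. In other cases they act arbitrarily.

A point claiming $x$ has $b\le i_X-nR-h+C$, and a point claiming $y$ has $b\le i_Y+1$. By (\ref{load}), the mean number of points claiming $x$ is bounded. So is the mean number with a given message claiming $y$. By the Mecke formula \cite[Theorem 4.1]{lp}, given one point the others form the same Poisson process. The point therefore has no competitor with probability at least $c$. The mean correct decoding probability is then at least
\[
c\,M a_Y^{-1}\sum_{\cal G}\nu(v)\,e^{i_Y(v,y)}\,p^n(x,y)\,q^n(z|v,y).
\]
By (\ref{tilt}) and (\ref{good}), this is at least $c\,a\,a_Y^{-1}e^{-\alpha h}e^{-nG}$. Some deterministic code does as well. \done

{\it Proof of Theorem \ref{th:main}:} \emph{Part a).} Take a minimizer $q$, let $\nu=q_U^n$, and let ${\cal G}$ be the $q$-typical tuples satisfying (\ref{good}). The sums in (\ref{load}) are the conditional probabilities $q^n(v\sim x|x)$ and $q^n(v\sim y|y)$. So $a_X=a_Y=1$ is admissible.

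If $\rho<1$, then $\xi=(d,i_X-i_Y)$ has mean $(\Delta,R)$. Apply Lemma \ref{lm:loc} at a point within bounded distance of $n\E\xi$, with first coordinate $n\Delta-C_0$ unless $d$ is constant on the support. This gives $a\ge c/n$.

If $\rho=1$, we omit the last inequality in (\ref{good}) and use $r(q)\ge R$. For $l\le1$, the same choice gives $a\ge cn^{-1/2}$. For $l=2$, we get this bound by adding $\lfloor\sqrt n\rfloor$ disjoint boxes with increasing second coordinate. This proves a), and also the lower bound in b) when $\rho=1$ or $\kappa=1$.

\emph{The other lower bounds in b).} Take $q=q_w$ with $\kappa(w)=\kappa$. By Property \ref{pr:3} d) and Lemma \ref{lm:loc}, $a\ge c/n$ for every $h=O(\log n)$. Given a typical $x$ or $y$, the $v_t$ are independent and take each label of $w$ with probability at least $c$. We apply Lemma \ref{lm:tools} d) to sums that (\ref{good}) confines to a bounded interval.
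\begin{itemize}
\item If $w$ has no adaptive label, $v\sim x$ confines $\sum_td(x_t,v_t)$. If $w$ has no visible label, it confines $i_X(v,x)$. In either case the summand depends on the label for some source letter. So we may take $a_X=n^{-1/2}$ and $a_Y=1$. The resulting factor is $n^{-1+\alpha/2}=n^{-(1+\rho)/2}$.
\item If $w$ is symmetric, write $d(x,u)+\gamma i_X(u,x)=c_u$. Then $v\sim y$ confines $\sum_t[\gamma i_Y(v_t,y_t)-c_{v_t}]$. This summand depends on the label for some $y_t$, since otherwise all labels of $w$ would have the same $Y$-marginal and none would be visible. So we may take $a_X=a_Y=n^{-1/2}$. The factor is $n^{-1/2}$.
\end{itemize}

Finally, let all labels of $w$ be plain, and let $u_*$ have exactly one of the two attributes. Let $k$ run through $\lfloor n^{1/4}\rfloor$ numbers in $[\sqrt n,2\sqrt n]$ spaced $n^{1/4}$ apart. Let $w_k$ be $w$ mixed with weight $k/n$ on $u_*$. Use codewords $(k,v)$ with $\nu(k,v)=w_k^n(v)$, and let ${\cal G}$ consist, for each $k$, of the $q_{w_k}$-typical tuples satisfying (\ref{good}). The means of the sums move by $O(\sqrt n)$, so Lemma \ref{lm:loc} gives $a\ge cn^{1/4}n^{-1}$.

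The marginals of $q_{w_k}$ and the types of typical sequences are within $O(n^{-1/2})$ of $\tp_X,\tp_Y$. So $q^n_{w_k}(x)/\tp_X^n(x)$ and $q^n_{w_k}(y)/\tp_Y^n(y)$ are bounded on ${\cal G}$. Each $k$ thus contributes at most $C$ to the second sum in (\ref{load}). It contributes at most $Cn^{-1/2}$ to the first sum, by the first item above, because one of the two attributes is absent from all labels used.

By (\ref{j}) and Property \ref{pr:3} b), tuples with index $k$ satisfy
\[
\sum_tj(x_t)=\lambda n\Delta+\rho(nR+h)+\beta k+O(n^{1/4}),\qquad
\beta=\E_{\mu_{u_*}}\log\frac{\mu_{u_*}(Y|X)}{p(Y|X)}>0 .
\]
Only boundedly many $k$ are therefore compatible with a given $x$. We may take $a_X=n^{-1/2}$ and $a_Y=n^{1/4}$. The factor is $n^{-3/4+\alpha/2-\rho/4}=n^{-(1+3\rho)/4}$.

\emph{The upper bound in b).} For $\rho<1$ this is Proposition \ref{pro:3}, with ${\cal C}$ the whole correct decoding set. Let $\rho=1$. In Property \ref{pr:1} a), take $U$ constant, $Z=f(Y)$ and $q_{XY}\propto p(x,y)e^{-\lambda d(x,f(y))}$. Optimizing $f$ gives
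\[
\sum_y\max_z\sum_xp(x,y)e^{-\lambda d(x,z)}\le e^{-\Omega}.
\]
Fix a message and $y^n$, and hence $z^n$. A constant column of $d$ has value above $\Delta$, since $R_{\rm WZ}(\Delta)>0$. So correct decoding requires at least $cn$ letters $z_t$ with nonconstant columns. Under the product law proportional to $p^n(x^n,y^n)e^{-\lambda d(x^n,z^n)}$, Lemma \ref{lm:tools} d) then gives $\E[e^{\lambda(d-n\Delta)}1\{d\le n\Delta\}]\le Cn^{-1/2}$. Summing over $y^n$ and the messages yields $\Pc\le CMn^{-1/2}e^{n\lambda\Delta-n\Omega}\le Cn^{-1/2}e^{-nG}$. \done

{\it Proof of Corollary \ref{co:bin}:} If $\rho=1$, minimizing (\ref{Phi}) below forces $Z=Y$ and $q(x|u,y)\propto p(x,y)e^{-\lambda d(x,y)}$. Then $U\leftrightarrow Y\leftrightarrow X$ and $r\le0<R$, which is impossible. So $\rho<1$.

Flipping all bits preserves the problem. Hence $\tp_X,\tp_Y$ are uniform, and adaptive labels have uniform marginals. Since $R>0$, each $w\in{\cal W}$ contains a constant label $u$. In the notation of Appendix B, strict optimality of $z=u$ at $y=1-u$ gives $\pi(u)>\pi(1-u)$. Then $Q_\pi(u)>Q_\pi(1-u)$, so $u$ is visible.

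If $w$ also has an adaptive label, then $\kappa(w)=1$. Otherwise $w$ is symmetric, $\kappa(w)=\frac12$, and $U=Z$ is related to $X$ by a binary symmetric channel with crossover probability $\Delta$. Suppose the latter happens along a sequence $R\uparrow R_{\rm WZ}(\Delta)$. Then $G\to0$, so a limit of these minimizers has $L=0$ and $R_{\rm WZ}(\Delta)=r=h_2(p_0*\Delta)-h_2(\Delta)$. This is excluded by the hypothesis. \done

\section*{Appendix}

\subsection*{A. Proof of Property \ref{pr:1}}

For $\rho\in[0,1]$, expanding the informations gives
\begin{equation}
\Phi(q)=-H(X|U,Y,Z)+\alpha[H(X|U)-H(Y|U)]-\alpha H(X)-\rho H(Y)-\E\log p+\lambda\E d.\label{Phi}
\end{equation}
So $L$ and $L+r$ are convex under time sharing, with the time-sharing variable included in $U$. Problem (\ref{G}) minimizes $\max\{L,L+r-R\}$ under a strictly feasible linear constraint. Lagrange duality gives $\rho\in[0,1]$ and $\lambda\ge0$ satisfying a).

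If $\lambda=0$, constant $U,Z$ with $q_{XY}=p$ give $G\le0$. If $\rho=0$, the choice $q_{XY}=p$, $U=X$, $Z\in\arg\min_zd(X,z)$ gives $G\le0$. Both contradict $G>0$. Part b) is then complementary slackness.

A minimizer is a stationary point of (\ref{Phi}) among laws with the same support. Hence
\[
\log q(x|u,y,z)-\alpha\log q(x|u)+\alpha\log q(y|u)+\alpha\log q(x)+\rho\log q(y)-\log p(x,y)+\lambda d(x,z)
\]
is constant on the support. Its mean is $\Omega$, which gives c). \done

\subsection*{B. Proofs of Properties \ref{pr:2} and \ref{pr:3}}

{\it Proof of Property \ref{pr:2}:} Suppose a marginal of a minimizer had a zero. Time sharing with weight $\eta$ on a positive law would lower (\ref{Phi}) by $c\eta\log(1/\eta)-O(\eta)$, which is impossible. So $K$ is well defined, and (\ref{Phi}) becomes
\[
\Phi(q)-\Omega=\E\,\delta(q_{XYZ|U})+\alpha D(q_X\|\tp_X)+\rho D(q_Y\|\tp_Y).
\]
Time sharing the minimizer with weight $\eta$ on $m$ gives $\eta\delta(m)+O(\eta^2)\ge0$, so $\delta\ge0$. The displayed identity now gives a), and it gives d) once b) is proved.

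For a law $\pi$ on ${\cal X}$, put $T_\pi(y,z)=\sum_x\pi(x)^\alpha K(x,y,z)$ and $Q_\pi(y)=\max_zT_\pi(y,z)^{1/\alpha}$. Since $H(X)\le-\E\log\pi(X)$,
\begin{equation}
\delta(m)\le\E\log\frac{m(X|Y,Z)}{\pi(X)^\alpha K(X,Y,Z)/T_\pi(Y,Z)}+\alpha\E\log\frac{m(Y)}{Q_\pi(Y)}+\E\log\frac{Q_\pi(Y)^\alpha}{T_\pi(Y,Z)},\label{dec}
\end{equation}
with equality for $\pi=m_X$. Choosing $m$ with $m_Y\propto Q_\pi$ and with the first and third terms zero shows that $\sum_yQ_\pi(y)\le1$ for all $\pi$. So all three terms are nonnegative.

Let $\delta(m)=0$ and $\pi=m_X$. Then $m_Y=Q_\pi$. For every selection $u(y)\in\arg\max_zT_\pi(y,z)$, the law $\pi$ maximizes $\sum_yT_\pi(y,u(y))^{1/\alpha}$, with value one. It is positive, because $a\mapsto a^\alpha$ has infinite slope at zero. Stationarity and homogeneity give
\[
\pi(x)^\rho=\sum_yK(x,y,u(y))\,Q_\pi(y)^\rho\quad\text{for all }x.
\]
Two selections differing at a single $y$ would thus use equal columns of $d$. So the maximizer $u(y)$ is unique and is determined by $\pi$. By (\ref{dec}),
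\[
m(x,y,z)=\pi(x)^\alpha K(x,y,z)\,Q_\pi(y)^\rho\,1\{z=u(y)\},
\]
which gives (\ref{schur}). For any $m'$ with $Z=u(Y)$, (\ref{schur}) writes $\delta(m')$ as a positive combination of its two conditional divergences from $\mu_u$. Two positive conditionals determine a joint law, so $\mu_u$ is the only zero with this $u$. This proves b).

If $m_X$ is near the $X$-marginal of some $\mu_u$, the third term of (\ref{dec}) is at least $c\,m\{Z\ne u(Y)\}$, by uniqueness of the maximizers. Elsewhere $\delta\ge c$ by compactness. This proves c). \done

{\it Proof of Property \ref{pr:3}:} a) A single label would give $R=0$. If two letters used by labels have columns differing by a constant, they coincide, since otherwise the one with the larger column could not maximize $T_\pi$. So an additive $d(x,u(y))$ forces $u$ to be constant.

b) For plain $u$, (\ref{j}) shows that $\mu_u(y|x)/p(y|x)$ is free of $y$, so it equals one. Conversely, if it equals one, then $d(x,u(y))$ is additive. So $u$ is constant, and $i_Y(u,\cdot)$ is constant and hence zero. If all labels of $w$ are plain and $j$ is constant, then $\tp_X=p_X$ and $G=L(q_w)=0$, a contradiction.

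c) If $\gamma=0$, all columns used by $w$ are constant, which leaves one label. If no label of $w$ is visible, all are plain, and (\ref{j}) shows that $j(x)-(\rho-\lambda\gamma)i_X(u,x)$ is free of $x$. As $j$ is nonconstant, all labels of $w$ then have the same $X$-marginal. Both conclusions contradict a).

d) Suppose $\beta d+\beta'(i_X-i_Y)$ is constant on the support, with $(\beta,\beta')\neq0$. If $\beta=0$, then $i_X\equiv0$, contradicting a). If $\beta\ne0$, then $d$ is additive for each label, so $w$ is symmetric with $\gamma=\beta'/\beta$. By c), $\beta'\ne0$. Then each $i_Y(u,\cdot)$ is constant, so no label is visible, contradicting c). \done

\subsection*{C. Proof of Lemma \ref{lm:tools}}

a) The negative part of $\log(P/Q)$ has $P$-mean at most $1/e$.

b) Apply (\ref{dv}) to $f=-1\{u(Y)\ne u'(Y)\}$.

c) This is a form of the contraction principle of Ahlswede and G\'acs \cite{ag}. For one letter, let $s$ be the sum of the two conditional divergences. Let $e_X,e_Y$ be the $\ell^1$ distances between the marginals of $P$ and $\mu_u$. Positive kernels contract $\ell^1$ distance, so Pinsker's inequality gives $e_Y\le(1-c)e_X+\sqrt{2s}$ and $e_X\le(1-c)e_Y+\sqrt{2s}$. Hence $D(P\|\mu_u)\le s+Ce_X^2\le Cs$.

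Equivalently, the two marginal divergences sum to at most $(2-1/C)$ times the joint divergence. For $n$ letters, apply this form to $(X_t,Y_t)$ given $(X^{t-1},Y^{t-1})$ and sum over $t$. By convexity, the conditional marginal divergences sum to at least those of $\X$ and $\Y$.

d) Assign $\lfloor k/l\rfloor$ distinct terms to each $i$. Each is, with probability at least $c$, a fair choice between its two points. Condition on everything except these choices. The sum is then a constant plus $\sum_iN_ia_i$, with independent binomial $N_i$ having at least $ck$ trials each, except with probability $Ce^{-ck}$. A unit cube contains boundedly many of these lattice points.

e) Apply (\ref{dv}) to $f=-(l+1)\log(1+|\xi-a|)$, for which $\E_Qe^f\le C\theta$. \done

\subsection*{D. Proof of Lemma \ref{lm:win}}

We use Fourier smoothing in the manner of Esseen \cite{es}. Assume $k\ge1$ and write $d_v(x,y)=\sum_td(x_t,v_t(y_t))$. Put
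\[
g(x)=\sum_y\mu_v(y|x)\,P_{\xi|\Y}(\lfloor d_v(x,y)\rfloor\,|\,y),
\]
with the conditional law chosen arbitrarily off the support of $\Y$. By Jensen's inequality, $H(\xi|\Y)+\D(\Y|\X)\ge-\log\E g(\X)$.

For a small fixed $\tau_0$, the Fej\'er kernel gives $1\{0\le a<1\}\le C\int_{-\tau_0}^{\tau_0}(1-|\tau|/\tau_0)e^{\mathrm i\tau a}d\tau$. Hence $g\le C\int_{-\tau_0}^{\tau_0}|g_\tau|\,d\tau$, where
\[
g_\tau(x)=\sum_y\mu_v(y|x)e^{\mathrm i\tau d_v(x,y)}\phi_\tau(y),\qquad\phi_\tau(y)=\E[e^{-\mathrm i\tau\xi}|\Y=y].
\]
The map $\phi_\tau\mapsto g_\tau$ is a tensor product of contractions between the $L^2$ spaces of the marginals of the $\mu_{v_t}$.

An adaptive factor has norm at most $e^{-c\tau^2}$. Indeed, for unit vectors $a,b$,
\[
2-2\,\mathrm{Re}\sum_{x,y}\mu_u(x,y)\overline{a(x)}\,e^{\mathrm i\tau d(x,u(y))}b(y)=\sum_{x,y}\mu_u(x,y)\big|a(x)-e^{\mathrm i\tau d(x,u(y))}b(y)\big|^2 .
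\]
If this equals a small $\eta^2$, every difference on the right is $O(\eta)$, and all $|a(x)|,|b(y)|$ are $1+O(\eta)$. By Property \ref{pr:3} a), there are $x,x',y,y'$ with
\[
\sigma=d(x,u(y))-d(x',u(y))+d(x',u(y'))-d(x,u(y'))\neq0.
\]
Going around this cycle gives $|e^{\mathrm i\tau\sigma}-1|=O(\eta)$, so $\eta\ge c|\tau|$.

With $s=c\tau^2k$, we thus have $\E_{\mu_v}|g_\tau|\le e^{-s}$ and $|g_\tau|\le1$. Since $e^{s|g_\tau|}\le1+e^s|g_\tau|$, (\ref{dv}) gives $s\,\E|g_\tau(\X)|\le\D(\X)+1$. Therefore
\[
\E g(\X)\le C\int\min\Big\{1,\frac{\D(\X)+1}{c\tau^2k}\Big\}d\tau\le C\sqrt{\frac{\D(\X)+1}{k}} .
\]
\done

\subsection*{E. Proof of Lemma \ref{lm:loc}}

By Chebyshev's inequality, the counts of all letters outside the basis are typical with probability at least $1/2$. Given these counts, the basis counts are multinomial with at least $cn$ trials. There are real basis counts with the required total, within $O(\sqrt n)$ of their conditional means, that make the $\xi$-sum equal to $a$. Rounding them to integers with the same total changes the sum by at most $C_0$. By Stirling's formula, the rounded vector has conditional probability at least $cn^{-l/2}$. \done

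\end{document}
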